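\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cx}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Lb}{\mathbb L}
\newcommand{\Nb}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathscr R}
\newcommand{\Sc}{\mathscr S}
\newcommand{\As}{\mathsf A}
\newcommand{\Qs}{\mathsf Q}
\newcommand{\Db}{\mathbf D}
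\newcommand{\one}{\mathbf 1}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\DR}{DR}

\begin{document}

\title{Cohesive modules on singular complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Block's description of the coherent derived category of a complex manifold to singular and non-reduced complex spaces. Every complex space carries a commutative dga, equal to the Dolbeault algebra on the regular locus, whose cohesive modules describe perfect complexes. For a compact space, the whole bounded coherent derived category is the homotopy category of cohesive modules over a curved dga. The commutative dga has a functorial variant, but we prove that no functorial resolution of the structure sheaf agrees with the Dolbeault complex on manifolds.
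\end{abstract}
\maketitle

\section*{Introduction}

A coherent sheaf on a compact complex manifold $X$ need not have a resolution by holomorphic vector bundles. It can always be described by smooth vector bundles with a flat $\dbar$-superconnection. Block \cite[Theorem 4.1.3]{Bl} made this precise by attaching to every curved dga $\As$ a dg-category $\Pc_\As$ of cohesive modules, and showing that
\[
\Ho\Pc_\As\simeq\Db^b_\coh(X)
\]
when $\As$ is the Dolbeault algebra of $X$. Further treatments are due to Bondal and Rosly \cite{BR} and to Bismut, Shen and Wei \cite{BSW}. The theorem was extended to non-compact manifolds by Chuang, Holstein and Lazarev \cite{CHL}, to formal neighborhoods of submanifolds by Yu \cite{Yu}, and to transversely holomorphic foliations by Zeng \cite{Ze}. In all these results the local rings are regular. In this paper $X$ is an arbitrary complex space.

The first difficulty is to find the algebra. One would like it to have three properties:
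\begin{itemize}
\item it should resolve $\Oc_X$, and its cohesive modules should describe the derived category;
\item it should be the Dolbeault algebra when $X$ is a manifold;
\item it should be functorial for holomorphic maps.
\end{itemize}
The usual smooth forms on a singular space have the last two properties but are not a resolution. Soft resolutions of $\Oc_X$ have been constructed by Andersson and Samuelsson \cite{AS} and Andersson and L\"ark\"ang \cite{AL}, using currents, and by Baran \cite{Ba}, using an atlas of local embeddings. For reduced $X$, Baran's construction can be made to agree with the classical one on the regular locus. These results concern complexes of sheaves. For cohesive modules we need a product, and a local solution of the nonlinear equation expressing flatness.

We prove the following. In (1) and (3) the space need not be compact. The complexes are then subject to a uniform bound on their local ranks, which cannot be avoided and which is automatic on a compact space.
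\begin{enumerate}
\item Every complex space has a commutative dga $\As$, equal to the Dolbeault algebra on the regular locus, such that $\Ho\Pc_\As$ is the category of perfect complexes. Cohesive modules that are only bounded above describe $\Db^-_\coh(X)$, and $\Db^b_\coh(X)$ inside it (Theorems \ref{classical} and \ref{main}).
\item Every compact complex space has a curved dga $\Qs$ with $\Ho\Pc_\Qs\simeq\Db^b_\coh(X)$, with no change in Block's definitions (Theorem \ref{curved}).
\item Perfect complexes are also described by a commutative dga which is functorial for all holomorphic maps. On a manifold it maps quasi-isomorphically onto the Dolbeault algebra (Theorems \ref{functorial} and \ref{main}).
\item The three properties above are incompatible, even if one forgets the product. A union of two smooth hypersurfaces in $\cx^8$ is a counterexample (Theorem \ref{nogo}).
\end{enumerate}
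Thus any two of the three properties can be had, but not all three.

The construction in (1) and (3) replaces the antiholomorphic variables by auxiliary real ones. We embed $X$ topologically in $\Rb^n$, and take germs along the graph of differential forms on $\Rb^n$ that depend holomorphically on a point of $X$. The singularities then enter only as parameters in ordinary differential equations. Forms that are de Rham in some directions and holomorphic in others occur, in the smooth case, in \cite{Ze}. The passage from local to global follows the plan of \cite{Bl} and \cite[Section 7]{CHL}; we give it in full because we also need unbounded modules. Statement (2) is a form of Koszul duality. Its antecedents are matrix factorizations \cite{Ei}, \cite{Is}, Burke's higher homotopies over a regular ring \cite{Bu}, and Positselski's relative duality \cite{Po}. What we add is a regular ambient ring for a space that need not embed in any manifold. The example in (4) refines the failure of the holomorphic Poincar\'e lemma discovered by Reiffen \cite{Re}.

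\subsection*{Conventions}
Complex spaces are Hausdorff, second countable and finite dimensional, and may be non-reduced. We write $X_\reg$ for the open set, possibly empty, where $X$ is a manifold, and $\Db(X)$ for the derived category of $\Oc_X$-modules. All algebras are over $\cx$. A \emph{local algebra} is commutative and has residue field $\cx$.

\section{Cohesive modules}

\subsection{The dg-categories $\Pc_\As$ and $\Pc^-_\As$}
We recall the definitions of \cite{Bl}. A \emph{curved dga} $\As=(\A^\bullet,d,c)$ is a non-negatively graded algebra with a derivation $d$ of degree one and an element $c\in\A^2$, such that $d^2=[c,\cdot\,]$ and $dc=0$. It is a dga if $c=0$.

\begin{defn}
A \emph{cohesive module} is a bounded graded, finitely generated projective right $\A^0$-module $E^\bullet$ with an operator $\Eb$ of degree one on $E^\bullet\otimes_{\A^0}\A^\bullet$ such that
\[
\Eb(xa)=\Eb(x)a+(-1)^{|x|}x\,da,\qquad \Eb\circ\Eb(x)+xc=0 .
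\]
An operator satisfying the first condition is a \emph{$\Zb$-connection}. Cohesive modules form a dg-category $\Pc_\As$, whose morphisms are the $\A^\bullet$-linear maps, with the graded commutator as differential.

If $c=0$ and $\A^q=0$ for large $q$, we define $\Pc^-_\As$ in the same way, but ask only that $E^\bullet$ be bounded above, with each $E^p$ finitely generated projective.
\end{defn}

Operators decompose according to the amount by which they raise the degree in $\A^\bullet$, which we call the \emph{form degree}. The component $\Eb^0$ of form degree zero makes $E^\bullet$ a complex of $\A^0$-modules.

\subsection{Integrable dgas}
We isolate what is used in the proof of Block's local normal form \cite[Lemma 4.1.5]{Bl}.

\begin{defn}\label{integrable}
Let $O$ be a local algebra. An \emph{integrable dga over $O$ of length $n$} is a dga
\[
K=S\otimes\Lambda(\theta_1,\dots,\theta_n),\qquad d=\sum\theta_j\partial_j ,
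\]
where $S\supset O$ is a local algebra, flat over $O$, and the $\partial_j$ are commuting derivations of $S$ with the following properties. Put $S_0=S$ and $S_j=\ker\partial_1\cap\dots\cap\ker\partial_j$.
\begin{enumerate}
\item $S_n=O$.
\item For each $j$ and each square matrix $a$ over $S_{j-1}$, there is an invertible matrix $g$ over $S_{j-1}$ with $\partial_jg+ag=0$.
\end{enumerate}
\end{defn}

\begin{lem}\label{normal}
Let $K$ be integrable over $O$.
\begin{enumerate}
\item For every $O$-module $M$, the map $M\to M\otimes_OK$ is a quasi-isomorphism.
\item Every object of $\Pc^-_K$ is isomorphic, as a dg-module, to $L\otimes_OK$ for a bounded above complex $L$ of finite free $O$-modules.
\end{enumerate}
\end{lem}

\begin{proof}
The rings $S_j$ are local. For $s\in S_{j-1}$, apply Definition \ref{integrable}(2) to $a=\left(\begin{smallmatrix}0&s\\0&0\end{smallmatrix}\right)$. Then $\partial_jg_{2k}=0$ and $\partial_jg_{1k}=-sg_{2k}$. Some $g_{2k}$ is a unit, so $s=-\partial_j(g_{1k}/g_{2k})$. Thus $\partial_j$ maps $S_{j-1}$ onto itself.

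Put $K_j=S_j\otimes\Lambda(\theta_{j+1},\dots,\theta_n)$ and $K'_j=S_{j-1}\otimes\Lambda(\theta_{j+1},\dots,\theta_n)$. Up to a shift, $K_{j-1}$ is the cone of the surjection $\partial_j:K'_j\to K'_j$, whose kernel is $K_j$. Hence $O=K_n\to K_0=K$ is a quasi-isomorphism. Its cone is a bounded exact complex of flat $O$-modules, and (1) follows.

For (2), choose bases and write $\Eb=d+\omega$. Suppose that the matrix $\omega$ has entries in $K_{j-1}$. Write $\omega=\theta_ja+b$, where $a$ and $b$ have entries in $K'_j$. Then $a$ has total degree zero; let $a_0$ be its part of form degree zero. On each $E^p$ we solve $\partial_jg_0+a_0g_0=0$ with $g_0$ invertible. Put $a'=g_0^{-1}(a-a_0)g_0$, which has positive form degree. Since $\partial_j$ is surjective, the equation
\[
\partial_j(1+g_1+g_2+\cdots)=-a'(1+g_1+g_2+\cdots)
\]
can be solved recursively for matrices $g_q$ over $K'_j$ of form degree $q$ and total degree zero. Then $g=g_0(1+g_1+\cdots)$ is invertible and $\partial_jg+ag=0$.

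Conjugating $\Eb$ by $g$ replaces $\omega$ by $\omega'=g^{-1}(dg+\omega g)$, which does not involve $\theta_j$. The coefficient of $\theta_j$ in the equation $d\omega'+\omega'\omega'=0$ gives $\partial_j\omega'=0$. So $\omega'$ has entries in $K_j$. After $n$ steps the entries lie in $O$, and the matrix is the differential of $L$.
\end{proof}

\begin{rem}\label{colimit}
Let $K$ be a filtered colimit of integrable dgas over $O$. Then $K^0$ is a local algebra, faithfully flat over $O$, and each $K^q$ is flat over $K^0$. Part (1) of the lemma passes to the colimit. So does part (2) for objects of $\Pc_K$, because these are given by finitely many matrix entries subject to finitely many equations.
\end{rem}

\section{Dolbeault resolutions}

\subsection{Definition}
\begin{defn}
A \emph{Dolbeault resolution} of a complex space $X$ is a sheaf $\A_X^\bullet$ of graded-commutative dgas, with a morphism $\Oc_X\to\A^\bullet_X$, such that
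\begin{enumerate}
\item $\A^0_X$ has partitions of unity subordinate to every open cover;
\item each stalk $\A^\bullet_{X,x}$ is a filtered colimit of integrable dgas over $\Oc_{X,x}$.
\end{enumerate}
It is \emph{finite} if, for some $n$, every stalk is itself integrable of length at most $n$.
\end{defn}

By (1), all sheaves of $\A^0_X$-modules are soft, and taking sections over an open set is exact on them. A nonzero $\A^0_X$-module has a nonzero global section.

On a manifold, $(\A_X^{0,\bullet},\dbar)$ is a finite Dolbeault resolution, with $\partial_j=\partial/\partial\bar z_j$. Flatness follows from Malgrange's theorem that smooth germs are flat over real analytic germs \cite[Chapter VI]{Ma}. Condition (2) of Definition \ref{integrable} is the one-variable step, with parameters, in the integrability theorem for holomorphic bundles \cite[Section 2.2.2]{DK}.

\subsection{Forms along a graph}\label{graph}
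Suppose first that $X$ is a closed subspace of an open set $W\subset\cx^N$, with ideal $I$. Let $\Cc$ be the sheaf on $W\times\Rb^n$ of smooth complex functions $F(z,t)$ that are holomorphic in $z$. The sheaf $\Cc/I\Cc$ is supported on $X\times\Rb^n$. Integration along a segment gives, locally,
\begin{equation}\label{hadamard}
F(z',t)-F(z,t)=\sum_k(z'_k-z_k)F_k(z,z',t),
\end{equation}
with $F_k$ smooth, and holomorphic in $(z,z')$. Hence the pullback of $\Cc/I\Cc$ along a holomorphic map of complex spaces does not depend on the local lift of that map to the ambient spaces. In particular $\Cc/I\Cc$ is independent of the embedding. For every $X$ we obtain a sheaf on $X\times\Rb^n$, with derivations $\partial_j=\partial/\partial t_j$. It is functorial for holomorphic maps in $X$ and linear maps in $\Rb^n$.

\begin{defn}
For a continuous map $\phi:X\to\Rb^n$, let $\Sc_\phi$ be the inverse image of this sheaf under $(1,\phi):X\to X\times\Rb^n$. Set
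\[
\Omega_\phi=\Sc_\phi\otimes\Lambda(dt_1,\dots,dt_n),\qquad d=\sum dt_j\,\partial_j .
\]
\end{defn}

Thus a section of $\Sc_\phi$ is a germ along the graph of $\phi$, and its derivatives in $t$ make sense although $\phi$ is only continuous.

\begin{prop}\label{omega}
The stalks of $\Omega_\phi$ are integrable over those of $\Oc_X$. If $\phi$ is injective, $\Omega_\phi$ is a finite Dolbeault resolution.
\end{prop}

\begin{proof}
We may take the point to be $z=0$, $t=0$. The stalk $\Cc_0$ is a local algebra. Smooth germs on $\cx^N\times\Rb^n$ are flat over real analytic germs, hence over $\Oc_{\cx^N,0}$. The Dolbeault lemma with parameters gives a finite right resolution of $\Cc_0$ by sums of copies of this flat module. So $\Cc_0$ is flat over $\Oc_{\cx^N,0}$, and $S=\Cc_0/I\Cc_0$ is flat over $\Oc_{X,0}$.

Restriction to $t_j=0$ and integration from $0$ to $t_j$ are $\Oc_{\cx^N,0}$-linear, so they act on $S$. By the fundamental theorem of calculus, $S_j$ consists of the classes of functions independent of $t_1,\dots,t_j$. In particular $S_n=\Oc_{X,0}$. Given a matrix $a$ over $S_{j-1}$, lift it to a matrix of functions independent of $t_1,\dots,t_{j-1}$. Solve the linear differential equation $\partial_jg+ag=0$ with $g=1$ at $t_j=0$. The solution is smooth, holomorphic in $z$, and independent of $t_1,\dots,t_{j-1}$. This proves integrability.

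Let $U$ be a relatively compact neighborhood of $x$, with $\phi$ injective on $\overline U$. Choose a smooth function $\chi\ge0$ on $\Rb^n$ that is positive at $\phi(x)$ and vanishes near $\phi(\partial U)$. The section $\chi(t)$ of $\Sc_\phi$ over $U$ extends by zero to $X$, and its value in the residue field at $y\in U$ is $\chi(\phi(y))$. A locally finite sum of such sections with everywhere positive values is invertible, because the stalks are local. Dividing by this sum gives partitions of unity.
\end{proof}

If $X$ is a manifold and $\phi$ is smooth, the chain rule shows that
\begin{equation}\label{rho}
\rho:\Omega_\phi\to\A_X^{0,\bullet},\qquad F(z,t)\mapsto F(z,\phi(z)),\qquad dt_j\mapsto\dbar\phi_j,
\end{equation}
is a morphism of dgas over $\Oc_X$. It is surjective if $\phi$ is an immersion.

\subsection{Two resolutions}
\begin{thm}\label{classical}
Every complex space has a finite Dolbeault resolution whose restriction to $X_\reg$ is $(\A^{0,\bullet}_{X_\reg},\dbar)$.
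\end{thm}

\begin{proof}
We first find a continuous injection $\phi:X\to\Rb^n$ that is a smooth immersion on $X_\reg$. If $X$ is a manifold, use Whitney's embedding theorem. Otherwise put $Y=X\setminus X_\reg$ and choose a metric on $X$. By the Menger--N\"obeling theorem there is a topological embedding $\phi_0$ of $X$ in a Euclidean space. On $X_\reg$ choose a bounded smooth embedding $e$ in a Euclidean space, a smooth function $r$ with $0<r<\operatorname{dist}(\cdot,Y)$, and a smooth map $\phi_1$ with $|\phi_1-\phi_0|<r$. Set $\phi=(\phi_1,r,re)$ on $X_\reg$ and $\phi=(\phi_0,0,0)$ on $Y$. This map has the required properties.

Let $j:X_\reg\to X$ be the inclusion, and let $\mathcal K$ be the kernel of the surjection \eqref{rho} on $X_\reg$. Its extension by zero $j_!\mathcal K$ is a dg-ideal of $\Omega_\phi$. Put
\[
\A_X^\bullet=\Omega_\phi/j_!\mathcal K .
\]
Partitions of unity pass to the quotient. The stalks are those of $\Omega_\phi$ on $Y$ and those of the Dolbeault algebra on $X_\reg$, so they are integrable of bounded length.
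\end{proof}

\begin{thm}\label{functorial}
There are Dolbeault resolutions $\Bc_X^\bullet$, for all complex spaces $X$, with pullbacks $f^{-1}\Bc^\bullet_X\to\Bc^\bullet_Y$ for all holomorphic maps $f:Y\to X$, compatible with composition. On manifolds there is a natural surjective quasi-isomorphism $\Bc^\bullet_X\to\A^{0,\bullet}_X$.
\end{thm}

\begin{proof}
Call a real function on an open set $U\subset X$ smooth if it is locally the restriction of a smooth function on an ambient $\cx^N$. A finite set $J$ of smooth functions defines a map $\phi_J:U\to\Rb^J$. Let $f:U'\to U$ be holomorphic, and let $J'$ be a finite set of smooth functions containing $f^*J$. The map of sets $J\to J'$ gives a linear map $\Rb^{J'}\to\Rb^J$ carrying $\phi_{J'}$ to $\phi_J\circ f$. We obtain morphisms $f^{-1}\Omega_{\phi_J}\to\Omega_{\phi_{J'}}$, compatible with composition. Let $\Bc_X^\bullet$ be the sheaf associated with
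\[
U\longmapsto\varinjlim_J\Gamma(U,\Omega_{\phi_J}).
\]
It is functorial by construction. Its stalk at $x$ is the filtered colimit, over pairs $(U,J)$ with $x\in U$, of the integrable dgas $\Omega_{\phi_J,x}$. Near any point we can choose $J$ with $\phi_J$ injective, so partitions of unity are constructed as in Proposition \ref{omega}. On a manifold the maps \eqref{rho} are compatible and give a surjection onto $\A_X^{0,\bullet}$. It is a quasi-isomorphism since both sides resolve $\Oc_X$.
\end{proof}

\section{Complex spaces}

\subsection{The derived category}
For $G\in\Db^-_\coh(X)$ define the local Betti numbers
\[
\beta^p(G,x)=\dim H^p\big(G_x\otimes^{L}_{\Oc_{X,x}}\cx\big).
\]
They are the ranks in a minimal free resolution of $G_x$. Let $\Db^-_u(X)$ be the full subcategory of those $G$ with $\sup_x\beta^p(G,x)<\infty$ for every $p$. Let $\Perf_u(X)\subset\Db^-_u(X)$ consist of those for which, in addition, $\beta^p(G,\cdot)=0$ for all $p\ll0$.

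Each $\beta^p(G,\cdot)$ is locally bounded. So if $X$ is compact, $\Db^-_u(X)=\Db^-_\coh(X)$ and $\Perf_u(X)$ is the category of all perfect complexes. On a manifold, $\Perf_u(X)$ is the category of globally bounded perfect complexes of \cite{CHL}.

Let $\A_X^\bullet$ be a Dolbeault resolution and $\As=(\A^\bullet,d,0)$ its dga of global sections. For a cohesive module $E$, put $E_X^\bullet=E^\bullet\otimes_{\A^0}\A^0_X$ and $\Ec=E^\bullet\otimes_{\A^0}\A_X^\bullet$. By the Leibniz rule $\Eb$ makes $\Ec$ a sheaf of dg-modules over $\A_X^\bullet$. We write $\alpha(E)$ for the underlying complex of $\Oc_X$-modules.

\begin{thm}\label{main}
Let $X$ be a complex space with a Dolbeault resolution $\A_X^\bullet$.
\begin{enumerate}
\item The functor $\alpha:\Ho\Pc_\As\to\Perf_u(X)$ is an equivalence of triangulated categories.
\item If the resolution is finite, then so is $\alpha:\Ho\Pc^-_\As\to\Db^-_u(X)$. Moreover, $H^p(\alpha(E))=0$ if and only if $H^p(E^\bullet,\Eb^0)=0$.
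\end{enumerate}
In particular, if $X$ is compact and the resolution is finite, $\Db^b_\coh(X)$ is equivalent to the homotopy category of those $E\in\Pc^-_\As$ for which $(E^\bullet,\Eb^0)$ has bounded cohomology.
\end{thm}

For a manifold and the resolution of Theorem \ref{classical}, part (1) is the theorem of \cite{Bl} and \cite{CHL}.

\begin{rem}
The uniform bound is forced by finite generation, since $\beta^p(\alpha(E),x)$ is at most the number of generators of $E^p$. For example, the coherent sheaf on $\cx$ with stalk $\cx^k$ at each positive integer $k$, and zero elsewhere, does not come from a cohesive module.
\end{rem}

\subsection{Proof of the theorem}
We prove the two parts together in four lemmas, referring to them as case (1) and case (2). In case (2) we fix $n$ such that $\A^q_X=0$ for $q>n$.

\begin{lem}\label{local}
Let $E$ be a cohesive module and $x\in X$.

In case (1) there are a neighborhood $U$ of $x$, a bounded complex $L$ of finite free $\Oc_U$-modules, and an isomorphism of dg-modules $u:L\otimes\A_U^\bullet\to\Ec|_U$.

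In case (2), for each $m$ there are such $U$ and $L$, and a morphism of dg-modules $u$, which is injective and has a graded complement $E_U^{<m}\otimes\A_U^\bullet$.

The complex $\alpha(E)$ lies in $\Perf_u(X)$, respectively $\Db^-_u(X)$, and $H^p(\alpha(E))=0$ if and only if $H^p(E^\bullet,\Eb^0)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{normal} and Remark \ref{colimit} there is an isomorphism
\begin{equation}\label{stalk}
L(x)\otimes_{\Oc_{X,x}}\A^\bullet_{X,x}\cong\Ec_x ,
\end{equation}
where $L(x)$ is a complex of free $\Oc_{X,x}$-modules with the same ranks as $E^\bullet_{X,x}$. The terms of $L(x)$ in degrees $\ge m$ form a subcomplex. Its differential and the images of its basis vectors are finitely many germs, subject to finitely many equations. They therefore define $L$ and $u$ on a neighborhood $U$. After shrinking $U$, the component $u^0:L^p\otimes\A_U^0\to E_U^p$ is bijective for all $p\ge m$. The filtration by form degree is finite in each total degree, so $u$ is injective with the stated complement. In case (1), take $m$ so small that $E^{<m}=0$.

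By Lemma \ref{normal}(1), $L\to L\otimes\A_U^\bullet$ is a quasi-isomorphism. In case (2) it follows that
\begin{equation}\label{cone}
\text{the cone of $L\to\Ec|_U$ has cohomology only in degrees $<m+n$.}
\end{equation}
As $m$ is arbitrary, $\alpha(E)$ has coherent cohomology. By \eqref{stalk}, $\alpha(E)_x\simeq L(x)$. This gives the bounds on the degrees and on the Betti numbers.

Reducing \eqref{stalk} modulo forms of positive degree gives
\[
H^p(E_X^\bullet,\Eb^0)_x\cong H^p(\alpha(E))_x\otimes_{\Oc_{X,x}}\A^0_{X,x}.
\]
The last assertion follows from faithful flatness, since global sections are exact and faithful on $\A^0_X$-modules.
\end{proof}

For any sheaf of dg-modules $\Nc$ we have
\begin{equation}\label{hom}
\Hom^k_{\A_X^\bullet}(\Ec,\Nc)=\prod_p\Hom_{\A^0}\big(E^p,\Gamma(X,\Nc^{p+k})\big).
\end{equation}
This functor of $\Nc$ is exact and commutes with products. When $\Nc$ comes from a cohesive module $F$, it is the complex of morphisms from $E$ to $F$. So the next lemma shows that $\alpha$ is fully faithful.

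\begin{lem}\label{ff}
Let $\Nc$ be a sheaf of dg-modules over $\A_X^\bullet$, bounded below in case (1) and arbitrary in case (2). Then for all $k$ the natural map
\[
H^k\Hom_{\A^\bullet_X}(\Ec,\Nc)\to\Hom_{\Db(X)}(\Ec,\Nc[k])
\]
is bijective.
\end{lem}

\begin{proof}
Suppose first that $\Nc$ vanishes in degrees below $a$. Let $\Nc\to\Ic$ be an injective resolution over $\Oc_X$, also vanishing there. The complex $\sHom_{\A_X^\bullet}(\Ec,\Nc)$ is bounded below and has soft terms. The complex $\sHom_{\Oc_X}(\Ec,\Ic)$ represents $R\sHom(\Ec,\Nc)$. For both, global sections compute hypercohomology; for the second, see \cite{Sp}. It therefore suffices to show that the top arrow in
\[
\begin{array}{ccc}
\sHom_{\A^\bullet_U}(\Ec,\Nc)&\longrightarrow&\sHom_{\Oc_U}(\Ec,\Ic)\\
\downarrow&&\downarrow\\
\sHom_{\Oc_U}(L,\Nc)&\longrightarrow&\sHom_{\Oc_U}(L,\Ic)
\end{array}
\]
induces an isomorphism on $H^k$ at a given point $x$. Here $U$ and $L$ are as in Lemma \ref{local}. The bottom arrow is a quasi-isomorphism because $L$ is bounded and finite free. In case (1) so are the vertical arrows. In case (2) the left arrow is bijective in degrees $\le a-m$, because the complement of $u$ is generated in degrees $<m$. By \eqref{cone}, the right arrow is bijective on cohomology in degrees $<a-m-n$. Taking $m$ sufficiently negative proves the claim.

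Now let $\Nc$ be arbitrary, in case (2). Let $\Nc_i$ be its quotient by the dg-submodule generated by $\Nc^{<-i}$. Then $\Nc_i$ is bounded below, and it agrees with $\Nc$ in degrees $>n-i$. In each degree the tower $(\Nc_i)$ is eventually constant, so there is an exact sequence
\[
0\to\Nc\to\prod_i\Nc_i\to\prod_i\Nc_i\to0 .
\]
Choose bounded below injective resolutions $\Nc_i\to\Ic_i$. Since $\Nc_i$ has soft terms, these maps are quasi-isomorphisms on sections over every open set. Hence $\prod\Nc_i\to\prod\Ic_i$ is a quasi-isomorphism, and $\prod\Nc_i$ is the product of the $\Nc_i$ in $\Db(X)$. By \eqref{hom} the lemma holds for $\prod\Nc_i$, and by the five lemma it holds for $\Nc$.
\end{proof}

The next lemma is a version of Illusie's global resolutions over a soft sheaf of rings \cite{Il}. Recall that a complex is \emph{pseudo-coherent} if, locally and for each $m$, it receives a map in the derived category from a bounded complex of finite free modules whose cone is exact in degrees $\ge m$.

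\begin{lem}\label{resolve}
Let $\Sc$ be a sheaf of algebras on $X$ with partitions of unity, whose stalks are local algebras. Let $N$ be a bounded above pseudo-coherent complex of $\Sc$-modules such that, for each $p$, the numbers $\dim H^p(N_x\otimes^L_{\Sc_x}\cx)$ are bounded on $X$. Then there are a bounded above complex $E$ of finitely generated projective $\Gamma(X,\Sc)$-modules and a quasi-isomorphism $E\otimes\Sc\to N$. If these numbers vanish for all $p<a$, we can take $E^p=0$ for $p<a$.
\end{lem}

\begin{proof}
We construct a complex of finite free modules by descending induction. Suppose it has been constructed in degrees $>p$, so that the cone $C$ of the map to $N$ is exact in degrees $>p$. The cone satisfies the hypotheses made on $N$. Its top cohomology sheaf $H^p(C)$ is of finite type, and by Nakayama's lemma it is locally generated by $r$ sections, for some fixed $r$.

Since $X$ is a metrizable space of finite covering dimension, every open cover has a refinement consisting of finitely many families of disjoint open sets \cite{Os}. So $X$ is covered by finitely many open sets on each of which $H^p(C)$ is generated by $r$ sections. Multiply these sections by a subordinate partition of unity. At each point some member of the partition is a unit, so we obtain finitely many global generators. They lift to global cocycles of $C$, and these define $E^p$ and its maps to $E^{p+1}$ and $N^p$.

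Under the last hypothesis, each stalk of $E\otimes\Sc$ is the sum of a contractible complex and a minimal complex in degrees $\ge a$. Hence $E\otimes\Sc$ is exact in degrees $<a$, and the cokernel $Z$ of $E^{a-1}\otimes\Sc\to E^a\otimes\Sc$ is locally free. The surjection $E^a\otimes\Sc\to Z$ splits globally, because $\sHom(Z,E^a\otimes\Sc)\to\sHom(Z,Z)$ is a surjection of $\Sc$-modules. Thus $Z$ comes from a direct summand of $E^a$. Replace $E^a$ by this summand, and the lower terms by zero.
\end{proof}

The last lemma is Block's quasi-representability theorem \cite[Theorem 3.2.7]{Bl}, adapted to modules that are only bounded above.

\begin{lem}\label{transfer}
Let $\Nc=(N^\bullet\otimes_{\A^0_X}\A_X^\bullet,\Nb)$ be a sheaf of dg-modules. Let $(E^\bullet,\Eb^0)$ be a complex of finitely generated projective $\A^0$-modules, with a quasi-isomorphism $e^0:(E_X^\bullet,\Eb^0)\to(N^\bullet,\Nb^0)$. Assume $E^\bullet$ and $N^\bullet$ are bounded in case (1), and bounded above in case (2). Then $\Eb^0$ extends to a flat $\Zb$-connection, and $e^0$ extends to a quasi-isomorphism of dg-modules $\Ec\to\Nc$.
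\end{lem}

\begin{proof}
Let $(C,\Lb^0)$ be the cone of $e^0$, so that $C=E_X[1]\oplus N$. It is acyclic, and so is $C\otimes\A^q_X$ by flatness. As $E$ is bounded above and projective, the complexes
\[
V_q=\Hom_{\A^0}\big(E[1],\Gamma(X,C\otimes\A_X^q)\big)
\]
are acyclic. Projective modules admit connections. So there is a $\Zb$-connection $\Lb$ on $C$ that has leading term $\Lb^0$ and restricts to $\Nb$ on $\Nc$.

The curvature $\Lb\circ\Lb$ is $\A^\bullet_X$-linear and vanishes on $\Nc$. Suppose its first nonzero component $F$ has form degree $q$; then $q\ge1$. The identity $[\Lb,\Lb\circ\Lb]=0$ says that $F$ is a cocycle in $V_q$. Write $F=-[\Lb^0,h]$ with $h\in V_q$, extended by zero on $\Nc$. The curvature of $\Lb+h$ then vanishes in form degrees $\le q$. In both cases there are no components of large form degree, so finitely many such corrections make $\Lb$ flat.

The operator induced on the quotient by $\Nc$ gives $\Eb$, and the off-diagonal part of $\Lb$ gives the morphism $\Ec\to\Nc$. Its cone is $(C\otimes\A_X^\bullet,\Lb)$. This is acyclic, since its filtration by form degree is finite in each total degree and has acyclic quotients.
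\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functor $\alpha$ preserves shifts and cones. By Lemmas \ref{local} and \ref{ff}, only essential surjectivity remains. Represent an object of the target by a complex $G$, bounded in case (1) and bounded above in case (2). It is pseudo-coherent because $\Oc_X$ is coherent. The complex $N=G\otimes_{\Oc_X}\A^0_X$ is therefore pseudo-coherent, with the same Betti numbers. Lemmas \ref{resolve} and \ref{transfer} give a cohesive module $E$ and a quasi-isomorphism $\Ec\to G\otimes_{\Oc_X}\A_X^\bullet$. Finally, $G\to G\otimes_{\Oc_X}\A_X^\bullet$ is a quasi-isomorphism by Lemma \ref{normal}(1).
\end{proof}

\begin{rem}
For the resolutions $\Bc_X^\bullet$, extension of scalars along a holomorphic map $f:Y\to X$ corresponds to $Lf^*$. Indeed, by Lemma \ref{local} the natural map $Lf^*\alpha(E)\to\alpha(f^*E)$ is locally the quasi-isomorphism $f^*L\to f^*L\otimes\Bc_Y^\bullet$.
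\end{rem}

\section{Coherent sheaves and curved dgas}

At a singular point, the residue field has nonzero self-extensions in arbitrarily high degree. If $\A^q=0$ for large $q$, all morphism complexes in $\Pc_\As$ are bounded. So to reach $\Db^b_\coh(X)$ for singular $X$, either the modules or the algebra must be unbounded. Theorem \ref{main}(2) takes the first course. In this section we take the second.

\subsection{The curved dga of a ring homomorphism}
For a homomorphism of algebras $R\to D$, let $\Db_R(D)$ be the full subcategory of the derived category of left $D$-modules whose objects are perfect over $R$.

We use the following facts about $A_\infty$-modules over a dg algebra $P$; see \cite{Ke} and \cite{LH}. Let $B=\bigoplus_{k\ge0}P[1]^{\otimes k}$ be the unreduced bar coalgebra. For graded vector spaces $V$ and $W$ put
\[
\Hc(V,W)=\Hom_\cx\big(B,\Hom_\cx(V,W)\big),
\]
with the convolution product and the differential $\delta$ induced by that of $B$. An $A_\infty$-module structure on $V$ is an element $\mu_V\in\Hc^1(V,V)$ with $\delta\mu_V+\mu_V\mu_V=0$. The complex of morphisms between two such modules is $\Hc(V,W)$, with differential $y\mapsto\delta y+\mu_Wy-(-1)^{|y|}y\mu_V$.
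\begin{itemize}
\item Regarding dg-modules as $A_\infty$-modules gives an equivalence from the derived category of $P$ to the homotopy category of those $A_\infty$-modules on whose cohomology $1$ acts as the identity.
\item Let $(i,p,h)$ be a deformation retraction of the complex underlying a dg-module $M$ onto a complex $E$. The differential of $E$ and the operators $\pm\,p\,a_1h\,a_2\cdots h\,a_k\,i$, for $a_1,\dots,a_k\in P$, define an $A_\infty$-module homotopy equivalent to $M$.
\end{itemize}

\begin{prop}\label{koszul}
Let $R\to D$ be a homomorphism of algebras, with $R$ commutative. There is a curved dga $\Qs=(Q^\bullet,d,c)$ with $Q^0=R$ and a triangulated equivalence $\Ho\Pc_\Qs\simeq\Db_R(D)$.
\end{prop}

\begin{proof}
Adjoining free noncommuting variables of degree $\le0$ to $R$, we factor the homomorphism as $R\subset P\to D$, where $P$ is a dg algebra and $P\to D$ is a quasi-isomorphism. Then $P$ is free as a graded left $R$-module, and $R$ is a direct summand of the graded $R$-bimodule $P$. We may replace $D$ by $P$.

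Let $B_R\subset B$ be the bar coalgebra of $R$, and define $\Hc_R(V,W)$ using $B_R$ in place of $B$. Restriction $\Hc(V,W)\to\Hc_R(V,W)$ is surjective. For graded $R$-modules $V$ and $W$, we regard $\Hom_R(V,W)$ as a subspace of $\Hc_R(V,W)$ through the counit. Put
\[
Q(V,W)=\{y\in\Hc(V,W)\mid y|_{B_R}\in\Hom_R(V,W)\}.
\]

\emph{The algebra.} Set $Q^\bullet=Q(R,R)$. Since $B$ lies in degrees $\le0$ and $B^0=\cx$, this algebra is non-negatively graded, with $Q^0=R$. For a graded $R$-module $V$, let $\sigma_V\in\Hc^1_R(V,V)$ be its $A_\infty$-structure with zero differential. Choose $\tau\in\Hc^1(R,R)$ extending $\sigma_R$, and define
\[
d=\delta+[\tau,\cdot\,],\qquad c=\delta\tau+\tau\tau .
\]
Then $d^2=[c,\cdot\,]$ and $dc=0$. Since $\sigma_R$ is a module structure, $c$ vanishes on $B_R$. Since $R$-linear maps are cocycles in $\Hc_R(R,R)$, the derivation $d$ preserves $Q^\bullet$. So $\Qs$ is a curved dga.

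\emph{Its cohesive modules.} Let $E$ and $F$ be bounded graded, finitely generated projective $R$-modules. Composition gives isomorphisms
\[
E\otimes_RQ^\bullet\cong Q(R,E),\qquad
Q(E,F)\cong\Hom_{Q^\bullet}(E\otimes_RQ^\bullet,F\otimes_RQ^\bullet).
\]
Indeed, this is clear for $E=F=R$, and it passes to shifts, finite sums and summands. If $\mu\in\Hc^1(E,E)$ extends $\sigma_E$, then
\begin{equation}\label{connection}
\Eb(x)=\delta x+\mu x-(-1)^{|x|}x\tau
\end{equation}
preserves $Q(R,E)$ and is a $\Zb$-connection. Two $\Zb$-connections differ by an element of $Q^1(E,E)$. Therefore \eqref{connection} is a bijection between the $\Zb$-connections and those $\mu$ for which $\mu|_{B_R}-\sigma_E$ lies in $\Hom^1_R(E,E)$. Expanding gives
\[
\Eb\circ\Eb(x)+xc=(\delta\mu+\mu\mu)x .
\]
Thus a cohesive module is the same as an $A_\infty$-module over $P$ whose restriction to $R$ is an ordinary bounded complex of finitely generated projective modules. Formula \eqref{connection} also shows that $\Pc_\Qs(E,F)=Q(E,F)$ is a subcomplex of the complex $\Hc(E,F)$ of $A_\infty$-morphisms. We obtain a triangulated functor $\Ho\Pc_\Qs\to\Db_R(P)$.

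\emph{Full faithfulness.} Restriction identifies the quotient complex $\Hc(E,F)/Q(E,F)$ with $\Hc_R(E,F)/\Hom_R(E,F)$. This is acyclic, because $\Hc_R(E,F)$ computes $R\Hom_R(E,F)$ and $E$ is bounded and projective.

\emph{Essential surjectivity.} Represent an object of $\Db_R(P)$ by a bounded above semi-free dg-module $M$. Choose a bounded complex $E$ of finitely generated projective $R$-modules and an $R$-linear quasi-isomorphism $i:E\to M$. Add to $M$ the cone of the identity of $P\otimes_RE$, and add to $i$ the natural map from $E$ to this cone. Then $i$ is split injective in each degree. Its cokernel is a bounded above acyclic complex of projective $R$-modules, hence contractible. So there is an $R$-linear deformation retraction $(i,p,h)$ with $hi=0$. Transfer the module structure to $E$. For $a_1,\dots,a_k\in R$, the operator $p\,a_1h\cdots h\,a_k\,i$ is the given action if $k=1$. It is zero if $k\ge2$, since $h\,a_k\,i=a_khi=0$. The transferred structure is therefore a cohesive module.
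\end{proof}

\subsection{Compact complex spaces}
\begin{thm}\label{curved}
For every compact complex space $X$ there is a curved dga $\Qs$ with a triangulated equivalence
\[
\Ho\Pc_\Qs\simeq\Db^b_\coh(X).
\]
Its degree zero part is the commutative algebra of global sections of a fine sheaf of local algebras on $X$.
\end{thm}

The algebra $\Qs$ is noncommutative, and it depends on choices. To construct it, fix a continuous injection $\phi:X\to\Rb^n$, and write $\Sc=\Sc_\phi$ and $S=\Gamma(X,\Sc)$. The first lemma provides a substitute for an embedding of $X$ in a manifold.

\begin{lem}\label{ambient}
There is a sheaf $\Rc$ of local algebras on $X$ with partitions of unity, and a homomorphism $\Rc\to\Sc$, such that $\Gamma(X,\Sc\otimes_{\Oc_X}G)$ is perfect over $R=\Gamma(X,\Rc)$ for every $G\in\Db^b_\coh(X)$.
\end{lem}

\begin{proof}
Choose finitely many holomorphic embeddings $\iota_k:U_k\to\cx^{N_k}$ of open subsets of $X$, and smooth functions $\chi_k$ on $\Rb^n$, such that $\phi^{-1}(\operatorname{supp}\chi_k)\subset U_k$ and the functions $\chi_k\circ\phi$ have no common zero. With $N=\sum N_k$, put
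\[
\psi(x,t)=\big(\chi_k(t)\,\iota_k(x)\big)_k .
\]
Extended by zero, the components of $\psi$ are global sections of $\Sc$. Let $\Cc$ be the sheaf of Section \ref{graph} on $\cx^N\times\Rb^n$, and let $\Rc$ be its inverse image under $x\mapsto(\psi(x,\phi(x)),\phi(x))$. It has local stalks, and it has partitions of unity as in Proposition \ref{omega}. The substitution $F(w,t)\mapsto F(\psi,t)$ defines a homomorphism $\Rc\to\Sc$; by \eqref{hadamard} it does not depend on the local lifts of $\psi$.

Fix $x_0\in X$ and put $t_0=\phi(x_0)$. Some $\chi_k(t_0)$ is nonzero. So $\psi_0=\psi(\cdot,t_0)$ embeds a neighborhood $U$ of $x_0$ as a closed subspace of an open set $W\subset\cx^N$, with some ideal $I$. Use this embedding to compute $\Sc$, and lift $\psi$ to a vector $\Psi(z,t)$ of sections of $\Cc$ near $(\psi_0(x_0),t_0)$. The components of $\Psi(z,t_0)-z$ lie in $I$. Subtracting them, we may assume $\Psi(z,t_0)=z$.

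Then $(z,t)\mapsto(\Psi(z,t),t)$ is a local diffeomorphism, and both it and its inverse are holomorphic in $z$. Near $x_0$ it identifies $\Rc$ with $(\psi_0,\phi)^{-1}\Cc$, and it identifies $\Rc\to\Sc$ with reduction modulo $I$. Hence, near $x_0$, the sheaf $\Rc$ is flat over $\Oc_W|_U$ and
\[
\Sc\otimes_{\Oc_X}G=\Rc\otimes_{\Oc_W|_U}G .
\]
Since $W$ is smooth, $G$ is locally perfect over $\Oc_W$. So $\Sc\otimes G$ is locally perfect over $\Rc$. By compactness, Lemma \ref{resolve} applies and gives a bounded resolution. Now take global sections.
\end{proof}

Let $\Dc=\Sc[\partial_1,\dots,\partial_n]$ be the sheaf of algebras generated by $\Sc$ and commuting symbols $\partial_j$ with $[\partial_j,s]=\partial s/\partial t_j$. Put $D=\Gamma(X,\Dc)=S[\partial_1,\dots,\partial_n]$. We have homomorphisms $R\to S\to D$.

As $X$ is compact and $\Sc$ is soft, global sections give an exact equivalence between sheaves of $\Sc$-modules and $S$-modules \cite[Proposition 2.3.2]{Il}. The operators $\partial_j$ extend to the associated sheaves by the Leibniz rule, so the same holds for $\Dc$ and $D$. We use these identifications below.

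\begin{lem}\label{dmod}
The functor $G\mapsto\Sc\otimes_{\Oc_X}G$ is an equivalence $\Db^b_\coh(X)\to\Db_R(D)$.
\end{lem}

\begin{proof}
The functor $\Sc\otimes_{\Oc_X}-$ from $\Oc_X$-modules to $\Dc$-modules is exact, with right adjoint $\sHom_\Dc(\Sc,-)$. The Koszul complex of $\partial_1,\dots,\partial_n$ is a finite free resolution of $\Sc$ over $\Dc$. Hence the derived right adjoint is
\[
\DR(M)=M\otimes_\Sc\Omega_\phi ,
\]
with the de Rham differential. The unit $G\to G\otimes\Omega_\phi$ is a quasi-isomorphism by Lemma \ref{normal}(1). So the functor is fully faithful, and it lands in $\Db_R(D)$ by Lemma \ref{ambient}.

Let $M\in\Db_R(D)$, represented by a bounded complex. Its top cohomology is finitely generated over $R$, hence over $S$. Map a shifted finite free $S$-module onto this cohomology. The cone is again perfect over $R$, because $S$ is, by Lemma \ref{ambient} with $G=\Oc_X$. Iterating, we obtain a resolution of $M$ by a bounded above complex $(E^\bullet,\Eb^0)$ of finite free $S$-modules.

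Apply Lemma \ref{transfer}, with the resolution $\Omega_\phi$, to $\Nc=\DR(M)$. It gives $\DR(M)\simeq\alpha(E)$. By Lemma \ref{local}, the bounded complex $\DR(M)$ has coherent cohomology, and it is acyclic only if $M$ is.

The cone of the counit $\Sc\otimes\DR(M)\to M$ therefore lies in $\Db_R(D)$. It is annihilated by $\DR$, since the unit is an isomorphism. By what we have just shown, the cone is zero.
\end{proof}

Theorem \ref{curved} follows from Lemma \ref{dmod} and Proposition \ref{koszul}.

\section{An example}

\subsection{The obstruction to functoriality}
We show that Theorems \ref{classical} and \ref{functorial} cannot be combined. Let
\[
f=x_1^6+\dots+x_7^6+x_1x_2\cdots x_7,\qquad
X=\{(x,u)\in\cx^7\times\cx\mid u(u-f(x))=0\}.
\]

\begin{thm}\label{nogo}
Let $F^\bullet$ be a contravariant functor from reduced complex spaces to complexes of vector spaces, whose restriction to complex manifolds is the Dolbeault complex $M\mapsto(\A^{0,\bullet}(M),\dbar)$ with its usual pullbacks. Then $F^7(X)$ contains a cocycle that is not a coboundary on any neighborhood of the origin.
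\end{thm}

In particular such a functor cannot be given by resolutions of the structure sheaves. If it takes values in dgas, the free module of rank one over $F^\bullet(X)$ has nonzero endomorphisms of degree $7$ in the homotopy category. But $H^7(X,\Oc_X)=0$, since $X$ is Stein. So no triangulated equivalence can take this module to $\Oc_X$. This applies, for instance, to the usual smooth $(0,\bullet)$-forms.

The proof rests on a computation with formal vector fields. Write $f_i=\partial f/\partial x_i$.

\begin{lem}\label{divergence}
There are no $v_1,\dots,v_7\in\cx[[x]]$ such that $\sum v_if_i\in(f)$ and $\sum\partial v_i/\partial x_i=f^3$.
\end{lem}

\begin{proof}
It is enough to find linear functionals $\ell$ and $\lambda$ on $\cx[[x]]$ such that, for all $g$ and $i$,
\begin{equation}\label{functionals}
\lambda(\partial g/\partial x_i)=\ell(f_ig),\qquad \ell(fg)=0,\qquad\lambda(f^3)\ne0 .
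\end{equation}
Let $e_1,\dots,e_7$ be the standard basis of $\Zb^7$, and put $\one=\sum e_i$. For a multi-index $m\ge0$ put
\[
b(m)=(4-|m|)\one+6m .
\]
Then $|b(m)|=28-|m|$, so the map $b$ is injective. With $(y)_k=y(y-1)\cdots(y-k+1)$, define
\[
\ell\big(x^{b(m)}\big)=(-1)^{|m|}\,\frac{\prod_i(4)_{m_i}}{(28)_{|m|}}\qquad\text{whenever }b(m)\ge0,
\]
and let $\ell$ vanish on all other monomials. Define
\[
\lambda(x^a)=\frac{\ell(x^{a+\one})}{|a|+7}.
\]
Both functionals vanish in degrees above $28$, so they extend to $\cx[[x]]$, and we may check \eqref{functionals} on monomials.

Let $g=x^a$ and $c=a+\one-e_i$. Then $f_ig=6x^{a+5e_i}+x^c$, and $\lambda(\partial g/\partial x_i)=c_i\,\ell(x^c)/|c|$. If $c=b(m)$, then $a+5e_i=b(m+e_i)$, and
\[
\ell(f_ig)=\Big(1-\frac{6(4-m_i)}{28-|m|}\Big)\ell(x^c)=\frac{4-|m|+6m_i}{28-|m|}\,\ell(x^c)=\frac{c_i}{|c|}\,\ell(x^c).
\]
If $c$ is not of the form $b(m)$, then neither is $a+5e_i$. For if $a+5e_i=b(m)$, its $i$th entry is at least $5$, which forces $m_i\ge1$ and $c=b(m-e_i)$. In this case both sides vanish. This proves the first identity.

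Since $\sum x_if_i=6f+x^\one$, the first identity gives
\[
6\,\ell(fx^a)=\sum_i\lambda\Big(\frac{\partial(x_ix^a)}{\partial x_i}\Big)-\ell(x^{a+\one})=(|a|+7)\lambda(x^a)-\ell(x^{a+\one})=0 .
\]
Finally,
\[
f^3=\sum_{|m|\le3}\frac{3!}{m!\,(3-|m|)!}\,x^{b(m)-\one},
\qquad
\sum_{|m|=r}\prod_i\binom4{m_i}=\binom{28}r .
\]
Therefore
\[
\lambda(f^3)=\sum_{r=0}^3\binom3r\frac{(-1)^r}{28-r}=-\frac{6}{25\cdot26\cdot27\cdot28}\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Let $\iota:X\to\cx^8$ be the inclusion and $dx=dx_1\wedge\dots\wedge dx_7$. Consider the holomorphic form
\[
\omega=(3fu^2-2u^3)\,dx,\qquad d\omega=h\,du\wedge dx,\qquad h=-6u(u-f).
\]
Its conjugate $\bar\omega$ lies in $F^7(\cx^8)$. The form $\dbar\bar\omega$ is the pullback of $\bar w\,d\bar u\wedge d\bar x$ under the graph $(1,h):\cx^8\to\cx^8\times\cx$, where $w$ is the last coordinate. Now $(1,h)\circ\iota=(1,0)\circ\iota$, and $(1,0)$ pulls this form back to zero. By functoriality, $\iota^*\bar\omega$ is a cocycle.

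Suppose $\iota^*\bar\omega=d\eta$ on a neighborhood $U$ of the origin. On a small neighborhood $V$ of $0\in\cx^7$, the maps $s_0(x)=(x,0)$ and $s_1(x)=(x,f(x))$ take values in $U$. Then $\xi=s_1^*\eta-s_0^*\eta$ is a smooth $(0,6)$-form on $V$, and
\[
\dbar\xi=s_1^*\bar\omega-s_0^*\bar\omega=\bar f^{\,3}\,d\bar x .
\]
The maps $s_0$ and $s_1$ agree on the manifold $\{x\in V\mid f=0,\ df\ne0\}$. So $\xi$ pulls back to zero there, and $d\bar f\wedge\xi$ vanishes at every point of $V$ where $f=0$. Write
\[
\bar\xi=\sum_i(-1)^{i-1}\xi_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_7 .
\]
Then $\sum\partial\xi_i/\partial x_i=f^3$, and the smooth function $\sum\xi_if_i$ vanishes on $\{f=0\}$.

Let $v_i\in\cx[[x]]$ be the Taylor series of $\xi_i$ at $0$, with all terms involving $\bar x$ discarded. This operation is multiplicative. It commutes with $\partial/\partial x_i$ and with holomorphic substitutions preserving the origin. Hence $\sum\partial v_i/\partial x_i=f^3$, and $a=\sum v_if_i$ vanishes along every holomorphic arc in $\{f=0\}$ through $0$.

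We claim that $a\in(f)$. By Weierstrass division, $a=qf+r$, where $r$ is a polynomial in $x_1$ of degree at most $5$ over $\cx[[x_2,\dots,x_7]]$. Let $p=(p_2,\dots,p_7)$ satisfy $\sum p_i^6\ne0$. Then
\[
f(sy,sp)=s^6\Big(y^6+\sum p_i^6+sy\,p_2\cdots p_7\Big).
\]
By the implicit function theorem, $\{f=0\}$ contains six distinct holomorphic arcs $s\mapsto(sy_j(s),sp)$. So the polynomial $r(x_1,sp)$ has six distinct roots in the domain $\cx[[s]]$, and it must vanish. Since such $p$ are dense in $\cx^6$, we get $r=0$. This proves the claim, which contradicts Lemma \ref{divergence}.
\end{proof}

\end{document}
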